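# Stirring one reactant is enough: sharp reaction times in incompressible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Kiselev bounded the time scale of a stirred reaction $A+B\to\emptyset$ by the chemical time plus the sum of the two dissipation times, each multiplied by $|\log\nu|$. We show that for bounded data only the smaller dissipation time is needed, with no logarithm. The other species need not diffuse at all. The estimate holds for every flow and at all times, and the coefficient of the chemical time is exactly $1$. We prove matching lower bounds. We also show that the logarithm cannot be removed uniformly over all initial data, which answers a question of Iyer and Zhou on mixing and dissipation times. Finally, we treat shear flows with unequal diffusivities, a case left open by He and Kiselev.

## 1. Results

### 1.1 Setting

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ consider
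$$\partial_t n_\alpha+u\cdot\nabla n_\alpha=\nu_\alpha\Delta n_\alpha-\epsilon n_1n_2,\qquad \alpha=1,2. \tag{1}$$
Here $\epsilon>0$, $\nu_\alpha\ge0$, and $u\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty})$ is divergence free. The initial data are bounded, nonnegative and nonzero. We write $\|\cdot\|$ for the $L^2$ norm and put $K=\max_\alpha\|n_\alpha(0)\|_\infty$.

Let $S^\alpha_{s,t}$ be the solution operator of $\partial_tf+u\cdot\nabla f=\nu_\alpha\Delta f$. It preserves positivity, constants and integrals, and it is a contraction on every $L^p$. By standard theory, (1) has a unique bounded mild solution in $C([0,\infty);L^2)$, and
$$0\le n_\alpha(t)\le S^\alpha_{s,t}n_\alpha(s)\le K\qquad(0\le s\le t). \tag{2}$$
The *dissipation time* of species $\alpha$ is
$$\tau_\alpha=\inf\{t:\ \|S^\alpha_{s,s+t}f\|\le\tfrac12\|f\|\text{ for all }s\ge0\text{ and all mean-zero }f\}.$$
It is finite exactly when $\nu_\alpha>0$, and the infimum is then attained. Put
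$$m_\alpha(t)=\int n_\alpha(t),\qquad V_\alpha(t)=\|n_\alpha(t)-m_\alpha(t)\|^2,\qquad M_\alpha=m_\alpha(0),$$
and label the species so that $M_1\le M_2$. For $0<m\le M_1$ define
$$T(m)=\inf\{t:m_1(t)\le m\},\qquad I(m)=\int_m^{M_1}\frac{dr}{r(r+M_2-M_1)}.$$
The *half-life* is $T_{1/2}=T(M_1/2)$. For perfectly mixed (constant) data, $T(m)=I(m)/\epsilon$. Since $r+M_2-M_1\ge rM_2/M_1$ for $r\le M_1$, we have $I(M_1/2)\le1/M_2$.

### 1.2 Previous results

Let $d=2$, and suppose that $\|S^\alpha_{s,s+t}f\|\le C_0e^{-\Lambda(\nu_\alpha)t}\|f\|$ for mean-zero $f$, where $\nu/\Lambda(\nu)\to0$ as $\nu\to0$. For small positive $\nu_1,\nu_2$, the main theorem of He and Kiselev [HK, Theorem 1.1] reads, in our notation,
$$T(m)\le\frac Cm\Big(\frac1\epsilon+\sum_{\alpha=1,2}\frac{|\log\nu_\alpha|}{\Lambda(\nu_\alpha)}\Big)\log\frac{4M_1}{3m}. \tag{3}$$
For shear flows with $\nu_1=\nu_2$, they show that $1/12$ of the initially overlapping mass reacts within the chemical time plus the enhanced dissipation time, up to constants and a logarithm [HK, Theorem 1.3]. They note that a key lemma of that proof fails when $\nu_1\ne\nu_2$. I know of no later improvement of either theorem.

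The logarithm in (3) comes from passing from $L^2$ to $L^1$. Let $t_{\rm mix}$ be the time needed for the fundamental solution to come within $L^1$ distance $1/2$ of the constant $1$, uniformly in the starting point and starting time. Iyer and Zhou [IZ, Proposition 2.2] proved, for time-dependent Lipschitz flows and small $\nu$,
$$\tau\le3t_{\rm mix}\le C_d\,\tau\log\Big(1+\frac1{\nu\tau}\Big). \tag{4}$$
They left open whether the logarithm is necessary.

### 1.3 New results

For $\{\alpha,\beta\}=\{1,2\}$ put
$$\Gamma_\beta=\frac{K\,V_\beta(0)}{M_\alpha M_\beta^2}\le\frac{K^2}{M_1M_2}.$$

**Theorem 1.** The following hold in every dimension, for every flow and every $0<m<M_1$.

**(a)** For either $\beta$ with $\nu_\beta>0$, and any value of the other diffusivity,
$$T(m)\le\Big(\frac1\epsilon+24K\tau_\beta\Big)I(m)+\tau_\beta\big(7+\log_2(1+\Gamma_\beta)\big).$$
In particular, if $M_1=M_2=M$, then
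$$T_{1/2}\le\frac1{\epsilon M}+31\,\frac KM\,\min(\tau_1,\tau_2). \tag{5}$$

**(b)** If $\nu_1,\nu_2>0$, then
$$T(m)\le\frac{I(m)}\epsilon+24\max_\beta\tau_\beta\,\log\frac{M_1}m+C_d\max_\beta\Big[\tau_\beta\log\Big(2+\min\Big\{\frac{V_\beta(0)}{M_\beta^2},\frac1{\nu_\beta\tau_\beta}\Big\}\Big)\Big].$$

**(c)** If $\epsilon K\tau_\beta\le1/12$ for some $\beta$, then for all $t\ge0$,
$$\Big|\frac{-\dot m_1(t)}{\epsilon m_1(t)m_2(t)}-1\Big|\le6\epsilon K\tau_\beta+2\sqrt{\Gamma_\beta}\;2^{-t/(2\tau_\beta)}.$$

Under the hypothesis of [HK] we have $\tau_\alpha\le C/\Lambda(\nu_\alpha)$. So for fixed data, part (a) replaces $\sum_\alpha|\log\nu_\alpha|/\Lambda(\nu_\alpha)$ in (3) by $\min_\alpha1/\Lambda(\nu_\alpha)$. The quantity $\epsilon^{-1}+24K\tau_\beta$ acts as an inverse rate constant, as in the Collins–Kimball addition rule [CK].

Part (b) does not involve $K$. It contains (3) in the natural range $m\le1$, $\Lambda\le1$, because $I(m)\le m^{-1}\log(M_1/m)$ and $\tau\log(2+1/(\nu\tau))$ increases with $\tau$. Constant data show that the coefficient of $I(m)/\epsilon$ in (a) and (b) is optimal.

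The next two theorems address the remaining terms. Call the data *segregated* if $(n_1,n_2)=(1_E,1_{E^c})$ initially, with $0<|E|\le1/2$.

**Theorem 2.**

**(a)** Let $u$ be any flow and let $\nu_1=\nu_2>0$, with dissipation time $\tau$. Let $\mathcal T$ be the supremum of the half-life over all segregated data and all starting times. Then
$$\tfrac1{180}(\tau+\epsilon^{-1})\le\mathcal T\le57(\tau+\epsilon^{-1}).$$

**(b)** Let $u$ be the time-periodic Lipschitz flow on $\mathbb T^2$ of Elgindi, Liss and Mattingly [ELM]. Take segregated data with $E=\{0<x<1/2\}$. If $\nu=\max(\nu_1,\nu_2)>0$ is small, then $T_{1/2}\asymp|\log\nu|+\epsilon^{-1}$, uniformly in $\epsilon$ and in the smaller diffusivity.

On $\mathbb T^2$ write $\rho(y)=\operatorname{dist}(y,\mathbb Z)$, and consider the unit-mass data
$$n_1(0)=K\,1_{\{\rho(y)\le1/(2K)\}},\qquad n_2(0)=1. \tag{6}$$

**Theorem 3.** There are absolute constants $c,C,K_0,\nu_0>0$ with the following properties.

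**(a)** There are smooth time-periodic flows $u^\nu$, $0<\nu\le\nu_0$, bounded uniformly in $\nu$ in every $C^k_{t,x,y}$, whose dissipation time at diffusivity $\nu$ satisfies $\tau\asymp\nu^{-1/2}$, while
$$t_{\rm mix}\ge c\,\tau|\log\nu|.$$
For the data (6) with $K_0\le K\le\nu^{-1/4}$, and every $\epsilon>0$,
$$T_{1/2}\ge cK\tau\ \text{ if }(\nu_1,\nu_2)=(0,\nu),\qquad T_{1/2}\ge c\,\tau\log K\ \text{ if }\nu_1=\nu_2=\nu.$$

**(b)** Let $h:(0,1]\to[1,\infty)$ satisfy $h(\nu)\to\infty$ as $\nu\to0$, however slowly. There is one smooth flow, independent of $\nu$, such that $\tau\le Ch(\nu)$ for all $\nu\le\nu_0$. For this flow, $T_{1/2}\ge c|\log\nu|$ for every $\epsilon>0$, when $\nu_1=\nu_2=\nu$ and the data are (6) with $K=\nu^{-1/2}$.

Thus the linear dependence on $K$ in (5) is sharp, and so are both branches of the logarithm in Theorem 1(b). The logarithm in (4) is necessary.

Moreover, $|\log\nu|$ in (3) cannot be replaced by any $g(\nu)=o(|\log\nu|)$, even with a constant depending on the flow. To see this, assume $g\ge1$, and take $\epsilon=1$ and $h=(|\log\nu|/g)^{1/2}$ for small $\nu$ in part (b). The proof of Theorem 3 uses only the mass and support of $n_1(0)$, so smooth data work equally well.

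Finally, let $u=(U(t,y),0)$ be a shear flow on $\mathbb T^2$, and let $P$ denote averaging in $x$. Define $\tau^\sharp_\alpha$ as $\tau_\alpha$ was defined, but using only functions with $Pf=0$. The overlapping mass of [HK] is
$$\omega=\int\min\{Pn_1(0),Pn_2(0)\}\,dy.$$

**Theorem 4.** Let $\omega>0$ and $0<\eta<1$. For any diffusivities, not both zero, $M_1-m_1(t)\ge(1-\eta)\omega$ whenever
$$t\ge\frac2{\eta^2\epsilon\omega}+\frac{8K^2}{\eta^3\omega^2}\min(\tau_1^\sharp,\tau_2^\sharp). \tag{7}$$
If $\nu_1=\nu_2>0$, the same conclusion also holds whenever
$$t\ge\frac2{\eta\epsilon\omega}+\tau_1^\sharp\Big\lceil\log_2\frac{\|n_1(0)\|+\|n_2(0)\|}{\eta\omega}\Big\rceil. \tag{8}$$

This replaces the fraction $1/12$ by $1-\eta$, removes the logarithmic dependence on $\epsilon$ and $\nu$, and allows any ratio of diffusivities.

**Scope.** The flows in Theorem 3(a) depend on $\nu$, as does the alternating shear of [HK]. The flow in Theorem 3(b) has an amplitude that grows in time. We do not decide whether the logarithm is needed for an autonomous flow, or for a fixed uniformly Lipschitz flow.

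## 2. Proof of Theorem 1

As in [HK], we use the passive supersolutions (2). The new step is to turn (2) into a bound on the variance of one species in terms of the mass it has recently lost. This works for every $\epsilon$.

### 2.1 The reaction clock

We have $-\dot m_\alpha=\epsilon\int n_1n_2\le\epsilon Km_\alpha$, so the masses are positive and $C^1$. Let $\mu_\alpha$ solve
$$\mu_\alpha'=-\mu_1\mu_2,\qquad\mu_\alpha(0)=M_\alpha.$$
Then $I$ is the inverse function of $\mu_1$. Define $\Theta(t)=I(m_1(t))$, so that $m_\alpha=\mu_\alpha(\Theta)$ and $\dot\Theta=\epsilon\int n_1n_2/(m_1m_2)\ge0$. By Cauchy–Schwarz and $V_\alpha\le Km_\alpha$,
$$\Big|\frac{\dot\Theta}\epsilon-1\Big|\le\frac{\sqrt{V_1V_2}}{m_1m_2}\le\Big(\frac{KV_\beta}{m_\alpha m_\beta^2}\Big)^{1/2}. \tag{9}$$

Put $W_\beta=\|S^\beta_{0,\tau_\beta}(n_\beta(0)-M_\beta)\|^2$. Then
$$W_\beta\le\tfrac14V_\beta(0),\qquad W_\beta\le C_d(\nu_\beta\tau_\beta)^{-d/2}M_\beta^2. \tag{10}$$
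The first bound is the definition of $\tau_\beta$. The second is Nash's estimate. It follows by combining $\frac d{dt}\|f\|^2=-2\nu_\beta\|\nabla f\|^2$, the $L^1$ contraction, and the inequality $\|f\|^{2+4/d}\le C_d\|\nabla f\|^2\|f\|_1^{4/d}$ for mean-zero $f$.

**Lemma 5.** Let $t_0>0$. Let $\sigma:\mathbb R\to[0,\infty)$ be convex, zero on $(-\infty,t_0]$, and $C^1$ on $[t_0,\infty)$. Write $\dot\sigma$ for its right derivative. Suppose that $\Theta\ge\sigma$ fails somewhere on $[0,\infty)$. Then there is $t\ge t_0$ with
$$\Theta(t)=\sigma(t),\qquad\dot\Theta(t)\le\dot\sigma(t).$$
At this time, for each $\beta$ such that $\tau_\beta\le t_0$ and $\dot\sigma\,\mu_2(\sigma)\le1/(5\tau_\beta)$ everywhere,
$$V_\beta(t)\le16\cdot4^{-t/\tau_\beta}W_\beta+12\tau_\beta\,\dot\sigma(t)\,m_\alpha(t)m_\beta(t)^2, \tag{11}$$
$$m_i(t)\ge2^{-t/(3\tau_\beta)}M_i\qquad(i=1,2). \tag{12}$$

*Proof.* Let $t=\inf\{s\ge0:\Theta(s)<\sigma(s)\}$. Then $t\ge t_0$, $\Theta(t)=\sigma(t)$ and $\dot\Theta(t)\le\dot\sigma(t)$. Put $\tau=\tau_\beta$ and $a_i=\mu_i\circ\sigma$. We have $m_i\le a_i$ on $[0,t]$, with equality at $t$.

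Since $-\dot a_i/a_i\le\dot\sigma a_2\le1/(5\tau)\le(\log2)/(3\tau)$,
$$a_i(s)\le2^{(t-s)/(3\tau)}m_i(t)\qquad(s\le t). \tag{13}$$
Taking $s=0$ gives (12).

For $s\ge\tau$, square (2) and integrate:
$$\|n_\beta(s)\|^2\le m_\beta(s-\tau)^2+\tfrac14V_\beta(s-\tau)=\tfrac34m_\beta(s-\tau)^2+\tfrac14\|n_\beta(s-\tau)\|^2.$$
For such $s$, (2) also gives $\|n_\beta(s)\|^2\le M_\beta^2+W_\beta$. Let $N=\lfloor t/\tau\rfloor\ge1$. Apply the first inequality $N-1$ times and then the second. Since $a_\beta(t-j\tau)=M_\beta$ for $j\ge N$, and $3\sum_{j\ge N}4^{-j}=4^{1-N}$, we obtain
$$\|n_\beta(t)\|^2\le4^{1-N}W_\beta+3\sum_{j\ge1}4^{-j}a_\beta(t-j\tau)^2. \tag{14}$$
By convexity of $\sigma$ and (13),
$$a_\beta(t-j\tau)^2-m_\beta(t)^2=2\int_{t-j\tau}^t\dot\sigma\,a_\alpha a_\beta^2\le2j\tau\,2^j\,\dot\sigma(t)\,m_\alpha(t)m_\beta(t)^2.$$
Subtract $m_\beta(t)^2$ from (14). Now (11) follows from $3\sum_{j\ge1}4^{-j}=1$, $\sum_{j\ge1}j2^{-j}=2$ and $4^{1-N}\le16\cdot4^{-t/\tau}$. ∎

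### 2.2 Part (c)

Put $\tau=\tau_\beta$, $\lambda=(\log2)/\tau$ and $b=\sqrt{V_\beta}$. On mean-zero functions, $S^\beta_{s,t}$ has norm at most $2e^{-\lambda(t-s)}$. Also $\|n_1n_2\|\le m_\beta\sqrt{Km_\alpha}+Kb$. Duhamel's formula for $n_\beta-m_\beta$ therefore gives $b\le B$, where
$$B(t)=2e^{-\lambda t}b(0)+2\epsilon\int_0^te^{-\lambda(t-s)}\big(m_\beta\sqrt{Km_\alpha}+Kb\big)\,ds.$$
Let $z=\sqrt K\,B/(m_\beta\sqrt{m_\alpha})$, so that $z(0)=2\sqrt{\Gamma_\beta}$. Using $b\le B$, $-\dot m_i/m_i\le\epsilon K$ and $\epsilon K\tau\le1/12$, we get
$$\dot z\le\big(-\lambda+\tfrac72\epsilon K\big)z+2\epsilon K\le-\tfrac\lambda2z+2\epsilon K.$$
Hence $z\le2\sqrt{\Gamma_\beta}\,e^{-\lambda t/2}+4\epsilon K/\lambda$. By (9), $|\dot\Theta/\epsilon-1|\le z$. Since $4/\log2<6$, part (c) follows.

### 2.3 Part (a)

Write $\tau=\tau_\beta$ and $\Gamma=\Gamma_\beta$.

*Case 1: $\epsilon K\tau\le1/12$.* Put $\delta=6\epsilon K\tau\le1/2$ and $t_1=\tau\log_2(1+16\Gamma)$. By (c),
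$$\dot\Theta\ge\epsilon(1-\delta)\big(1-e^{-\lambda(t-t_1)/2}\big)\qquad(t\ge t_1).$$
Since $2/\lambda<3\tau$, this gives $\Theta(t)\ge\epsilon(1-\delta)(t-t_1-3\tau)$. The claim follows, because
$$\frac1{\epsilon(1-\delta)}\le\frac1\epsilon+12K\tau,\qquad t_1+3\tau\le\tau\big(7+\log_2(1+\Gamma)\big).$$

*Case 2: $\epsilon K\tau>1/12$.* Put
$$k=(\epsilon^{-1}+24K\tau)^{-1},\qquad t_0=\tau\log_2(2+36\Gamma),\qquad\sigma(t)=k(t-t_0)_+.$$
Let $\xi=24K\tau k=1-k/\epsilon$, so that $\xi\ge2/3$. Since $\mu_2\le K$, species $\beta$ satisfies the conditions of Lemma 5.

Suppose that $\Theta\ge\sigma$ fails. At the time given by the lemma, (10)–(12) yield
$$\frac{KV_\beta}{m_\alpha m_\beta^2}\le4\Gamma\,2^{-t/\tau}+\frac\xi2<\frac19+\frac\xi2\le\xi^2.$$
By (9), $\dot\Theta>\epsilon(1-\xi)=k=\dot\sigma$, a contradiction. So $\Theta\ge\sigma$, and $T(m)\le t_0+I(m)/k$. Since $t_0\le\tau(7+\log_2(1+\Gamma))$, the claim follows.

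To get (5), put $\kappa=K/M\ge1$. Then $V_\beta(0)\le M(K-M)$, so $1+\Gamma\le\kappa^2$. Now use $I(M/2)=1/M$ and $7+2\log_2\kappa\le7\kappa$.

### 2.4 Part (b)

Put $\tau=\max_\beta\tau_\beta$, and
$$t_0=\max_\beta\Big[\tau_\beta\log_2\Big(2+\frac{32W_\beta}{M_\beta^2}\Big)\Big],\qquad\zeta(t)=2^{-(t-t_0)/\tau},\qquad k(s)=\frac1{\epsilon^{-1}+24\tau\mu_2(s)}.$$
Let $\sigma=0$ up to time $t_0$, and let $\dot\sigma=(1-\zeta/2)\,k(\sigma)$ afterwards. Both factors are positive, bounded and nondecreasing in time. So $\sigma$ is globally defined and convex. Also $\dot\sigma\mu_2(\sigma)\le1/(24\tau)$. Thus both species satisfy the conditions of Lemma 5.

Suppose that $\Theta\ge\sigma$ fails. At the time given by the lemma, put $\xi=24\tau k(\sigma)m_2=1-k(\sigma)/\epsilon$. By (11) and (12), for both $\beta$,
$$\frac{V_\beta}{m_\beta^2}\le16\cdot2^{-t/\tau_\beta}\frac{W_\beta}{M_\beta^2}+\frac\xi2<\frac{\zeta+\xi}2.$$
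Since $\zeta\le1$, (9) gives
$$\dot\Theta>\epsilon\Big(1-\frac{\zeta+\xi}2\Big)\ge\epsilon(1-\xi)\Big(1-\frac\zeta2\Big)=\dot\sigma,$$
a contradiction. Hence $\Theta\ge\sigma$.

By the equation for $\sigma$, and because $\mu_2=-(\log\mu_1)'$,
$$\int_0^{\sigma(t)}\frac{ds}{k(s)}\ge t-t_0-\tau,\qquad\int_0^{I(m)}\frac{ds}{k(s)}=\frac{I(m)}\epsilon+24\tau\log\frac{M_1}m.$$
Therefore $T(m)\le I(m)/\epsilon+24\tau\log(M_1/m)+t_0+\tau$. Finally $\tau\le t_0$, and (10) bounds $t_0$ as required. ∎

## 3. Proof of Theorem 2

Segregated data have $K=1$, so $\dot m_1\ge-\epsilon m_1$ and $T_{1/2}\ge(\log2)/\epsilon$.

**Part (a).** For segregated data, $I(M_1/2)\le2$ and $\Gamma_2=1/|E^c|\le2$. Theorem 1(a), applied from any starting time, gives $\mathcal T\le2/\epsilon+57\tau$.

For the lower bound we use the Cheeger inequality of Lawler and Sokal [LS]. Let $R$ be a self-adjoint Markov operator on a probability space, and suppose that $\langle1_{E^c},R1_E\rangle\ge q|E|$ whenever $|E|\le1/2$. Then $\langle f,Rf\rangle\le(1-q^2/8)\|f\|^2$ for mean-zero $f$.

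Fix $s\ge0$ and $0<|E|\le1/2$. Put $S=S^1_{s,s+\mathcal T}$ and $g=S1_E$, so that $0\le g\le1$. Start (1) at time $s$ from $(1_E,1_{E^c})$. The diffusivities agree, so $n_1-n_2$ solves the passive equation and equals $2g-1$ at time $s+\mathcal T$. Hence
$$\int(2g-1)_+\le m_1(s+\mathcal T)\le|E|/2.$$
On $[0,1]$ we have $g^2\le\frac12g+\frac12(2g-1)_+$, so $\|g\|^2\le\frac34|E|$. Thus $R=S^*S$ satisfies
$$\langle1_{E^c},R1_E\rangle=|E|-\|g\|^2\ge|E|/4.$$
It follows that $\|Sf\|^2\le(1-\frac1{128})\|f\|^2$ for all mean-zero $f$ and all $s$. Since $(1-\frac1{128})^{178}<\frac14$, we get $\tau\le178\,\mathcal T$. Together with $\epsilon^{-1}\le\mathcal T/\log2$, this proves (a).

**Part (b).** By [ELM, Theorem 1], $\|S_{0,t}f\|\le Ce^{-ct/|\log\nu|}\|f\|$ for mean-zero $f$, at small diffusivity $\nu$. By time-periodicity, the dissipation time is at most $C|\log\nu|$. So (5) gives the upper bound.

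For the lower bound, choose a smooth $\phi_0$ with $0\le\phi_0\le1_E$ and $\int\phi_0\ge3/8$. Let $\phi$ solve $\partial_t\phi+u\cdot\nabla\phi=0$ with this datum. Then $\|\nabla\phi(t)\|\le Ce^{Ct}$. When $\nu_\alpha>0$, the energy inequality gives $\nu_\alpha\int_0^t\|\nabla n_\alpha\|^2\le1$.

Test the equation for $n_1-n_2$ against $\phi$. The reaction and transport terms cancel, and Cauchy–Schwarz gives
$$m_1(t)\ge\int\phi\,(n_1-n_2)\ge\tfrac38-C\sqrt\nu\,e^{Ct}.$$
Since $M_1/2=1/4$, we conclude that $T_{1/2}\ge c|\log\nu|$. ∎

## 4. Proof of Theorem 3

We alternate long shears, which nearly average in $x$, with a fixed area-preserving map that leaves the circle $\{y=0\}$ invariant. Each round contracts $L^2$ by a fixed factor. However, it multiplies the distance to the circle by at most a constant.

Use the divergence-free fields
$$w=(\sin2\pi y,\,0),\qquad v=\big(-\sin2\pi(x+y),\ \sin2\pi(x+y)-\sin2\pi x\big).$$
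Note that $v_2=2\sin(\pi y)\cos(2\pi x+\pi y)$. Let $\Phi_s$ be the flow of $v$.

### 4.1 A contraction without diffusion

**Lemma 6.** There are $s_0\in(0,\frac12]$ and $\gamma\in(0,1)$ such that $\|P(f\circ\Phi_{s_0})\|\le(1-\gamma)\|f\|$ for every mean-zero $f=f(y)$ in $L^2$.

*Proof.* Regard $\Phi_s$ as a diffeomorphism of $\mathbb T\times[0,1]$, with second component $Y_s$. The smooth functions $\partial_s^2Y_s$ and $\partial_xY_s$ vanish at $y=0$ and $y=1$. Hence, for $0\le s\le1$,
$$|Y_s-y-sv_2|\le Cs^2\rho(y),\qquad|\partial_xY_s|\le C\rho(y).$$
For fixed $y$, the function $v_2(\cdot,y)$ takes both values $\pm2\sin\pi y$, and $\sin\pi y\ge2\rho(y)$. So we can fix a small $s_0$ such that, for every $y$, the range of $Y_{s_0}(\cdot,y)$ contains
$$D_y=[y-s_0\rho(y),\ y+s_0\rho(y)].$$

Put $F=f\circ\Phi_{s_0}$ and $\mathcal E(y)=\int|F(x,y)-PF(y)|^2dx$. The one-dimensional area formula gives
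$$\int_{D_y}|f(z)-PF(y)|^2dz\le\int|F-PF|^2\,|\partial_xY_{s_0}|\,dx\le C\rho(y)\mathcal E(y). \tag{15}$$

For $r\in(0,1)$ and $j\ge0$ let $y_{-j}=r^j/2$ and $y_j=1-r^j/2$. The intervals $J_j=[y_j,y_{j+1})$, $j\in\mathbb Z$, partition $(0,1)$. Fix $r$ so close to $1$ that $(1-r)r^{-3}\le s_0/2$. Then, for all $y\in J_j$,
$$J_j\cup J_{j+1}\subset D_y,\qquad|J_j|\asymp\rho(y)\asymp r^{|j|}.$$

Let $f_j$ be the average of $f$ on $J_j$. For every constant $a$,
$$\int_{J_j}|f-f_j|^2+r^{|j|}|f_{j+1}-f_j|^2\le C\int_{J_j\cup J_{j+1}}|f-a|^2.$$
Take $a=PF(y)$, apply (15), average over $y\in J_j$, and sum over $j$:
$$\sum_j\Big(\int_{J_j}|f-f_j|^2+r^{|j|}|f_{j+1}-f_j|^2\Big)\le C\int_0^1\mathcal E. \tag{16}$$

For $j>0$,
$$r^{j/2}|f_j-f_0|\le\sum_{0\le i<j}r^{(j-i)/2}\,r^{i/2}|f_{i+1}-f_i|,$$
and similarly for $j<0$. Young's convolution inequality gives the discrete Hardy inequality
$$\sum_jr^{|j|}|f_j-f_0|^2\le C\sum_jr^{|j|}|f_{j+1}-f_j|^2.$$
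Combine this with (16). Since $f$ has mean zero and $\|F\|=\|f\|$,
$$\|f\|^2\le\|f-f_0\|^2\le C\int_0^1\mathcal E=C\big(\|f\|^2-\|PF\|^2\big).\qquad∎$$

### 4.2 The flows and their dissipation times

We use the sharp enhanced dissipation estimate for the stationary shear $w$ [W, ABN]. For small $\nu$ and $Pf=0$, the passive solution has norm at most $Ce^{-c\sqrt\nu\,t}\|f\|$. Rescaling time, the bound for the shear $Aw$ with $A\ge1$ is $Ce^{-c\sqrt{\nu A}\,t}\|f\|$.

Fix $\chi\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $[\frac14,\frac34]$, and put $\theta=s_0/\int\chi\le1$. Let $L\ge1$, and let $A_j\ge1$ for $j\ge0$. Divide time into rounds of length $4L+2$. Round $j$ consists of the following six stages, where $t'$ is the time since the start of the stage.

| Stage | Duration | Velocity |
|---|---|---|
| 1 | $L$ | $A_j\chi(t'/L)\,w$ |
| 2 | $L$ | $-A_j\chi(t'/L)\,w$ |
| 3 | $1$ | $-\theta\chi(t')\,v$ |
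| 4 | $L$ | $A_j\chi(t'/L)\,w$ |
| 5 | $L$ | $-A_j\chi(t'/L)\,w$ |
| 6 | $1$ | $\theta\chi(t')\,v$ |

This velocity is smooth, and its flow map over each round is the identity.

**Lemma 7.** There is an absolute $L_0\ge1$ with the following property. If $\nu$ is small, $L\ge L_0$ and $L\sqrt{\nu A_j}\ge L_0$, then the passive evolution over round $j$ has norm at most $1-\gamma/2$ on mean-zero functions.

*Proof.* Let $G$ be the solution operator for stages 1–2, which is also that for stages 4–5. It commutes with $P$, and
$$GP=e^{2\nu L\partial_y^2}P,\qquad\|G(1-P)\|\le Ce^{-cL_0}.$$
Let $H$ be the solution operator for stage 3. For mean-zero $f$ put $g=GPf$. Then $g=g(y)$ has mean zero, $\|g\|\le\|f\|$, and $\|\nabla g\|^2\le\|f\|^2/(\nu L)$. Moreover,
$$\|GHGf\|\le\|PHg\|+Ce^{-cL_0}\|f\|.$$

Let $g^\nu$ and $g^0$ be the evolutions of $g$ during stage 3 with and without diffusion. Then
$$\frac d{dt}\|g^\nu-g^0\|^2=-2\nu\langle\nabla(g^\nu-g^0),\nabla g^\nu\rangle\le\frac\nu2\|\nabla g^0\|^2\le C\nu\|\nabla g\|^2.$$
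At the end of the stage $g^0=g\circ\Phi_{s_0}$, so $\|Hg-g\circ\Phi_{s_0}\|\le CL^{-1/2}\|f\|$. By Lemma 6,
$$\|GHGf\|\le\big(1-\gamma+CL_0^{-1/2}+Ce^{-cL_0}\big)\|f\|.$$
Choose $L_0$ large. Stage 6 is a contraction. ∎

For **part (a)** take $A_j=1$ and $L=L_0\nu^{-1/2}$. The flow is periodic, and each $C^k$ norm is bounded uniformly in $\nu$. Lemma 7 gives $\tau\le CL$. During stage 1 the function $\sin2\pi y$ is only multiplied by $e^{-4\pi^2\nu L}$, which exceeds $1/2$ for small $\nu$. Hence $\tau\ge L$, and $\tau\asymp L\asymp\nu^{-1/2}$.

For **part (b)** take $L=L_0$ and
$$A_j=\sup\big(\{1\}\cup\{1/\nu:h(\nu)\le j\}\big),$$
which is finite because $h(\nu)\to\infty$. Lemma 7 applies to every round with $j\ge h(\nu)$. Hence $\tau\le Ch(\nu)$.

### 4.3 Lower bounds

Let $\ell(t)$ be the indicator function of stages 3 and 6. For both constructions,
$$|u_2(t,x,y)|\le2\ell(t)|\sin\pi y|,\qquad\int_0^t\ell\le t/L. \tag{17}$$

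**The case $\nu_1=\nu_2=\nu$.** Let $f=S^1_{0,t}n_1(0)$, so that $n_1-n_2=f-1$. Put $Z(t)=\int\sin^2(\pi y)f$. Then $Z(0)\le CK^{-2}$, and (17) gives $\dot Z\le4\pi\ell Z+2\pi^2\nu$. Therefore
$$Z(t)\le Ce^{Ct/L}(K^{-2}+\nu L).$$
The strip $\Sigma=\{\rho(y)\le1/8\}$ has area $1/4$, and $\sin^2\pi y\ge1/16$ outside it. Hence
$$\min\big\{m_1(t),\ \tfrac12\|f-1\|_1\big\}\ge\int_\Sigma(f-1)\ge\tfrac34-16Z(t).$$
As long as $Z<1/64$, we have $m_1>1/2$ and $\|f-1\|_1>1$. Since $f$ is an average of fundamental solutions, it follows that
$$\min\{T_{1/2},\,t_{\rm mix}\}\ge cL\log\frac1{K^{-2}+\nu L}-CL. \tag{18}$$

In part (a), $K\le\nu^{-1/4}$ gives $\nu L\le L_0K^{-2}$. So the right side of (18) is at least $cL\log K$ for $K\ge K_0$. Taking $K=\nu^{-1/4}$ gives $t_{\rm mix}\ge c\tau|\log\nu|$. In part (b), $L=L_0$ and $K^{-2}=\nu$, so (18) gives $T_{1/2}\ge c|\log\nu|$.

**The case $(\nu_1,\nu_2)=(0,\nu)$ in part (a).** By (17), $\rho(y)$ changes by at most a constant factor along a trajectory during one round. Each round returns every trajectory to its starting point. So $n_1$ is supported for all time in $\{\rho(y)\le\delta\}$, where $\delta=C/K$.

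For $K_0$ large, choose a cutoff $0\le\phi(y)\le1$ equal to $1$ on this strip and supported in $\{\rho(y)\le2\delta\}$, with $|\phi'|\le C/\delta$ and $|\phi''|\le C/\delta^2$. Test the equation for $n_2$ against $\phi$. Since $0\le n_2\le1$,
$$1-m_1(t)=\epsilon\int_0^t\!\!\int\phi\,n_1n_2\le\int\phi+\int_0^t\!\!\int\big(|u_2\phi'|+\nu|\phi''|\big)\le C\Big(\delta+\frac{\delta t}L+\frac{\nu t}\delta\Big).$$
As $\nu L\le C\delta^2$, the right side is at most $C(1+t/L)/K$. Hence $T_{1/2}\ge cKL$ for $K\ge K_0$. ∎

## 5. Proof of Theorem 4

**Lemma 8.** The reacted mass $Q(t)=\epsilon\int_0^t\!\int n_1n_2$ is nondecreasing in each initial density.

*Proof.* Let $(n_1',n_2')$ be a solution with $n_1'(0)\le n_1(0)$ and $n_2'(0)=n_2(0)$. The differences $p_1=n_1-n_1'$ and $p_2=n_2'-n_2$ satisfy
$$(\partial_t+u\cdot\nabla-\nu_1\Delta)p_1=-\epsilon n_2p_1+\epsilon n_1'p_2,$$
$$(\partial_t+u\cdot\nabla-\nu_2\Delta)p_2=\epsilon n_2p_1-\epsilon n_1'p_2.$$
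The system for $e^{\epsilon Kt}(p_1,p_2)$ has nonnegative coupling coefficients and nonnegative data. Iterating Duhamel's formula gives $p_1,p_2\ge0$. Hence $Q-Q'=\int p_2\ge0$. The same argument applies with the species exchanged. ∎

Let $g=\min_\alpha Pn_\alpha(0)$. Replace $n_\alpha(0)$ by $n_\alpha(0)\,g/Pn_\alpha(0)$, interpreted as $0$ where the denominator vanishes. This decreases the data. By Lemma 8, we may therefore assume
$$Pn_1(0)=Pn_2(0).$$
Both masses then equal a common function $m(t)$ with $m(0)=\omega$. We must show that $m(t)\le\eta\omega$. For shear flows, $P$ commutes with $S^\alpha_{s,t}$.

### 5.1 Proof of (7)

**Step 1: the $x$-averages keep overlapping.** We use the $H^{-1}$ form of the duality argument of Pierre and Schmitt [PS]. Put $a_\alpha=Pn_\alpha$ and $F=\nu_1a_1-\nu_2a_2$. Then $\partial_t(a_1-a_2)=\partial_y^2F$, with zero initial datum. In Fourier variables,
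$$\widehat{(a_1-a_2)}(t,j)=-4\pi^2j^2\int_0^t\hat F(s,j)\,ds.$$
By Parseval's identity,
$$\int_0^t\!\!\int(a_1-a_2)F=-2\pi^2\sum_jj^2\Big|\int_0^t\hat F(s,j)\,ds\Big|^2\le0.$$
Expand the product on the left, and use $\int a_\alpha^2\ge m^2$:
$$\int_0^t\!\!\int a_1a_2\ge\int_0^t\!\!\int\frac{\nu_1a_1^2+\nu_2a_2^2}{\nu_1+\nu_2}\ge\int_0^tm^2. \tag{19}$$

**Step 2: one species is nearly independent of $x$.** Choose $\beta$ so that $\tau:=\tau^\sharp_\beta$ is minimal, and put $b(s)=\|(1-P)n_\beta(s)\|$. For $s\ge\tau$, the function $S^\beta_{s-\tau,s}n_\beta(s-\tau)-n_\beta(s)$ takes values in $[0,K]$, and its integral is $m(s-\tau)-m(s)$. Therefore
$$b(s)\le\tfrac12b(s-\tau)+\psi(s),\qquad\psi(s)^2=K\big(m(s-\tau)-m(s)\big).$$
The first inequality also holds for $0\le s<\tau$, if we set $\psi^2=K\omega$ there and $b=0$ at negative times. Telescoping gives $\int_0^\infty\psi^2\le2K\omega\tau$. Taking $L^2(0,t)$ norms, we obtain
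$$\int_0^tb^2\le8K\omega\tau. \tag{20}$$

**Step 3: conclusion.** Let $\bar m=t^{-1}\int_0^tm$, so that $\bar m\ge m(t)$. We have
$$\int a_1a_2=\int n_1n_2-\int n_\alpha(1-P)n_\beta,\qquad\|n_\alpha\|^2\le Km,\qquad Q(t)\le\omega.$$
By (19), (20) and Cauchy–Schwarz,
$$t\bar m^2\le\frac\omega\epsilon+\big(8K^2\omega\tau\,t\bar m\big)^{1/2}\le\frac\omega\epsilon+\frac{t\bar m^2}2+\frac{4K^2\omega\tau}{\bar m}.$$
Thus
$$t\le\frac{2\omega}{\epsilon\bar m^2}+\frac{8K^2\omega\tau}{\bar m^3}.$$
If $m(t)>\eta\omega$, this contradicts (7).

### 5.2 Proof of (8)

When $\nu_1=\nu_2$, the difference $f=n_1-n_2$ solves the passive equation, and $Pf=0$. Let $t_1$ be the second term on the right of (8). For $t\ge t_1$ we have $\|f\|_1\le\|f\|\le\eta\omega$, and so
$$\int\min(n_1,n_2)=m-\tfrac12\|f\|_1\ge m-\tfrac12\eta\omega.$$
Since $n_1n_2\ge\min(n_1,n_2)^2$, it follows that $\dot m\le-\epsilon(m-\frac12\eta\omega)^2$ for $t\ge t_1$, as long as $m>\eta\omega$. Integrating, we get $m\le\eta\omega$ by time $t_1+2/(\eta\epsilon\omega)$. ∎
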